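\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}

\def\a{\mathbf a}
\def\t{\mathbf t}
\def\hb{\hbar}
\def\la{\lambda}
\def\om{\omega}
\def\ga{\gamma}
\def\ka{\kappa}
\def\De{\Delta}
\def\P{\mathbb P}
\def\Pn{\mathbb P^{n-1}}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\cJ{\mathcal J}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\cV{\mathcal V}
\def\cX{\mathcal X}
\def\cY{\mathcal Y}
\def\M{\overline{\mathfrak M}}
\def\ev{\mathrm{ev}}
\def\CH{\mathrm{CH}}
\def\vir{\mathrm{vir}}
\def\nd{\mathrm d}
\def\lr#1{\langle#1\rangle}
\def\wt{\widetilde}

\begin{document}

\title{Double and Triple Givental's $J$-functions\\ modulo Rational Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We lift Zinger's mirror formulas for the stable quotients double and triple $J$-functions from the cohomology of $(\Pn)^m$ to the Chow groups of $X^m$, for every smooth complete intersection $X\subset\Pn$, with no positivity assumption. We also obtain a formula for the $m$-fold $J$-function whenever $m$ exceeds the smallest degree of the equations of $X$ by at most one; this range cannot be enlarged in general. The formulas contain homologically trivial terms. For Calabi-Yau $X$, the coefficients of these terms in Gromov-Witten theory are the mirror map and the fundamental period, which extends a theorem of Voisin and Fu from lines to rational curves of all degrees. We show that the two-point term is nonzero for very general Calabi-Yau complete intersections of most multi-degrees.
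\end{abstract}

\tableofcontents

\section{Introduction}

Mirror formulas express counts of curves on a variety $X$ in terms of hypergeometric series. These counts are intersection numbers of algebraic cycles on $X^m$, the virtual loci of $m$-tuples of points that lie on a common rational curve. For a complete intersection $X\subset\Pn$ with $c_1(X)\ge0$, \cite[Theorem~2]{Z} computes the cohomology classes in $(\Pn)^m$ of the stable quotients versions of these cycles, with descendants, for $m=2,3$. In this paper, we compute the cycles themselves up to rational equivalence on $X^m$. We also show that they contain information which is invisible in the cohomology of $X^m$.

\subsection{Diagonals}

All Chow groups have rational coefficients. Throughout, $X\subset\Pn$ is a smooth complex complete intersection of multi-degree $\a=(a_1,\ldots,a_l)$, with $l\ge1$ and $a_k\ge2$, and of dimension $N=n-1-l\ge1$. Let
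$$\lr\a=\prod_ka_k,\qquad \a^{\a}=\prod_ka_k^{a_k},\qquad \nu=n-\sum_ka_k,\qquad a=\min_ka_k .$$
We write $x$ for the hyperplane class, $x_i$ for its pullback from the $i$-th factor of $X^m$, and $\De$ and $\delta$ for the small diagonals of $X^2$ and $X^3$. The correspondence
$$\De^\circ=\De-\frac1{\lr\a}\sum_{s=0}^Nx_1^sx_2^{N-s}\in\CH^N(X^2)$$
is a projector which commutes with multiplication by $x$; it cuts out the primitive cohomology. For $\Gamma\in\CH^*(X^m)$, let $\Gamma^\circ$ be the result of applying $\De^\circ$ to every factor. The cycles $x_1\De^\circ$ and $\delta^\circ$ are homologically trivial. Their vanishing is necessary for the standard Chow-K\"unneth decomposition of $X$ to be multiplicative.

\subsection{Rational curves on Calabi-Yau complete intersections}

Our formulas are stated in Section~\ref{main_sec}. Here we describe what they give for stable maps if $\nu=0$. Let
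$$I(x,\hb,q)=\sum_{d=0}^\infty q^d\,\frac{\prod_k\prod_{r=1}^{a_kd}(a_kx+r\hb)}{\prod_{r=1}^d(x+r\hb)^n},\qquad
\Gamma_{m,d}=\ev_*\big[\M_{0,m}(X,d)\big]^{\vir}\in\CH^*(X^m),$$
where $\ev$ is the total evaluation map. If $\nu=0$, define $I_0$ and $J$ by $I=I_0(q)(1+J(q)x/\hb+\ldots)$, and let $Q=q\,e^{J(q)}$ be the mirror map.

\begin{thm}\label{CY_thm}
If $\nu=0$, then
\begin{equation}\label{CY_e}
\sum_{d=1}^\infty Q^d\,\Gamma_{2,d}^\circ=-J(q)\,x_1\De^\circ,\qquad
\sum_{d=0}^\infty Q^d\,\Gamma_{3,d}^\circ=I_0(q)\,\delta^\circ .
\end{equation}
If in addition $N\ge3$, $\max_ka_k\ge3$, and $X$ is very general, then $x_1\De^\circ=0$ if and only if either $l=1$, or $\a=(2,n-2)$ up to order and $n$ is odd.
\end{thm}

For example, on a quintic threefold
$$\Gamma_{3,1}^\circ=120\,\delta^\circ,\qquad\Gamma_{3,2}^\circ=21000\,\delta^\circ,\qquad\Gamma_{3,3}^\circ=14115000\,\delta^\circ.$$
On a very general threefold of bidegree $(3,3)$, the sum of $L^\circ\times L^\circ$ over all lines $L$ is $-180\,x_1\De^\circ$, and this cycle is not zero. In particular, the standard Chow-K\"unneth decomposition of a Calabi-Yau complete intersection need not be multiplicative. We do not decide whether $\delta^\circ$ vanishes for Calabi-Yau hypersurfaces of dimension at least~3, or whether $x_1\De^\circ$ vanishes for $\a=(2,\ldots,2)$.

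\subsection{Earlier work}

The relation between $\Gamma_{3,1}$ and $\delta$ is due to Voisin \cite{V} for Calabi-Yau hypersurfaces and to Fu \cite{Fu} for Calabi-Yau complete intersections. The cycles $x_1\De^\circ$ and $\delta^\circ$ vanish for K3 surfaces \cite{BV}, while $x_1\De^\circ\ne0$ for a very general canonical curve of genus~4 \cite{GG}. See \cite{FLV} for the question of which complete intersections have multiplicative decompositions. For $m\le a+1$, the spreading argument used in \cite{FLV} shows that the cycles considered here are polynomials in the $x_i$ and the diagonals. It does not give the coefficients, and the coefficients of the homologically trivial terms cannot be read off from the cohomology of $X^m$.

In cohomology, the invariants with ambient insertions are determined for all $m$ and $\a$ by \cite{CG,CKbig}; see \cite{Zg0} for closed formulas when $\nu\ge0$. Invariants with primitive insertions are studied in \cite{Hu,ABPZ}.

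\subsection{Outline of the paper}

Theorem~\ref{main_thm} and the identities \eqref{CY_e} are deduced in Section~\ref{pf_sec} from the $m$-point formula of Theorem~\ref{mpt_thm}. We prove the latter by imposing the equations of $X$ one at a time. Section~\ref{cone_sec} shows that two standard transforms of Givental's cone \cite{CG,CCIT,Gi} remain admissible in Chow groups. Section~\ref{rec_sec} passes from a variety to a divisor by localization on the deformation to the normal cone. The use of this space for quantum Lefschetz theorems is due to Fan and Lee \cite{FL}; Wang \cite{W} uses a related space for series with additional gradings. The analysis of poles follows \cite{Br,FLb}. The last claim of Theorem~\ref{CY_thm} is proved in Section~\ref{nonv_sec}, independently of the rest.

\section{Main theorem}\label{main_sec}

\subsection{Givental's $J$-functions}

Let $\overline Q_{0,m}(X,d)$ be the moduli space of stable quotients to $X$ \cite{MOP,CKM}. For $m\ge2$, define
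$$Z_m=\sum_{d=0}^\infty q^d\,\ev_*\bigg(\frac{[\overline Q_{0,m}(X,d)]^{\vir}}{(\hb_1-\psi_1)\cdots(\hb_m-\psi_m)}\bigg)\in\CH^*(X^m)(\hb_1,\ldots,\hb_m)[[q]],$$
where the term with $(m,d)=(2,0)$ is $\De/(\hb_1+\hb_2)$. Let $D=x+\hb\,q\frac{\nd}{\nd q}$. For $P\in\Q[y,\hb][[q]]$, we form $P(D,\hb)$ with the powers of $q$ on the left. By induction on the power of $q$, for $0\le s\le N$ there is a unique $P_s\in\Q[y,\hb][[q]]$ of degree at most $N$ in $y$ such that
$$Z^{(s)}(x,\hb,q)\equiv P_s(D,\hb)\,I=x^s+O(\hb^{-1})\qquad\text{modulo }x^{N+1}.$$
We set
$$\Theta_i(y)=\frac1{\lr\a}\sum_{s=0}^NP_s(y,0)\,Z^{(N-s)}(x_i,\hb_i,q).$$

\subsection{Mirror symmetry}

\begin{thm}\label{main_thm}
For every $X$ as above,
\begin{align}
\label{Z2_e}(\hb_1+\hb_2)Z_2&=\De^\circ+\frac1{\lr\a}\sum_{s=0}^NZ^{(s)}(x_1,\hb_1,q)\,Z^{(N-s)}(x_2,\hb_2,q),\\
\label{Z3_e}\hb_1\hb_2\hb_3Z_3&=\delta^\circ+\De_{12}^\circ\Theta_3(x_1)+\De_{13}^\circ\Theta_2(x_1)+\De_{23}^\circ\Theta_1(x_2)\\
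&\notag\qquad+\lr\a\sum_{d=0}^\infty(\a^{\a}q)^d\operatorname*{Res}_{y=0}\frac{\Theta_1(y)\Theta_2(y)\Theta_3(y)}{y^{N+1+\nu d}}
\end{align}
in $\CH^*(X^2)$ and $\CH^*(X^3)$, respectively.
\end{thm}

The pushforward to $(\Pn)^m$ kills every term that contains $\De^\circ$ or $\delta^\circ$. If $\nu\ge0$, what remains are the two-point and three-point series of $X$ computed in \cite{Z}. The concave summands and torus weights allowed in \cite{Z} are not considered here.

We now turn to more marked points. For variables $y_1,\ldots,y_k$, let
\begin{equation}\label{phi_e}
F=\sum_{e=0}^\infty\frac{t^e}{e!\,\hb^e}\prod_{j=1}^k\prod_{r=0}^{e-1}(y_j-r\hb),\qquad
\log F=\frac{y_1\cdots y_k}{\hb}\sum_{e=1}^\infty\phi_e(y_1,\ldots,y_k;\hb)\,t^e .
\end{equation}
Each $\phi_e$ is a polynomial. Indeed, $U=\hb t\partial_t\log F$ satisfies $U=t\prod_j(y_j-U-\hb t\partial_t)\cdot1$ and so has polynomial coefficients, and $F=1$ whenever some $y_j=0$. If $k=1$, then $\sum_e\phi_et^e=\log(1+t)$.

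Fix a smooth projective variety $S$. For a smooth variety $V$, let $A(V)=\CH^*(V\times S)$, and let $\Lambda=\CH^*(S)$. For $v\in A(X)$, let $\{v\}(y)\in\Lambda[y]$ be the polynomial of degree less than $n$ that represents the pushforward of $v$ to $A(\Pn)=\Lambda[x]/(x^n)$. For $\ga\in A(X)[\hb]$, define
$$p(y,\hb)=\sum_{e\ge1}\phi_e(a_1y,\ldots,a_ly;\hb)\,\{\ga^e\}(y),\qquad e^{p(y,\hb)/\hb}=\sum_{e\ge0}E_e(y,\hb),$$
where $E_e$ is homogeneous of degree $e$ in $\ga$. Let
\begin{equation}\label{Y_e}
\cY(\ga)=\hb\sum_{e=0}^a\bigg(\frac{\ga^e}{e!\,\hb^e}+\sum_{d=1}^\infty q^dE_e(x+d\hb,\hb)\,\frac{\prod_k\prod_{r=1}^{a_kd-e}(a_kx+r\hb)}{\prod_{r=1}^d(x+r\hb)^n}\bigg).
\end{equation}
This is a polynomial map in $\ga$ with $\cY(0)=\hb I$. We extend it to series $\ga$ in $q$ and other formal variables by treating them as scalars. Let $[\cdot]_+$ and $[\cdot]_-$ be the parts of a Laurent series with nonnegative and negative powers of $\hb$.

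\begin{thm}\label{mpt_thm}
Let $2\le m\le a+1$, $S=X^{m-1}$, $\hb=\hb_1$, and let $t_2,\ldots,t_m$ be commuting variables with $t_i^2=0$. Let $\ga$ be the unique series in the ideal $(t_2,\ldots,t_m)$ such that
\begin{equation}\label{input_e}
\big[\cY(\ga)-\hb I\big]_+=\sum_{i=2}^m\frac{t_i\,\De_{1i}}{\hb_i+\hb}\,,
\end{equation}
with the right-hand side expanded in the $\hb_i^{-1}$. Then $Z_m$ is the coefficient of $t_2\cdots t_m$ in $\cY(\ga)$.
\end{thm}

The left-hand side of \eqref{input_e} is $\ga$ plus terms of higher order in $q$ and the $t_i$, so $\ga$ is found by iteration.

\subsection{The range of $m$}

By Theorem~\ref{mpt_thm}, $Z_m$ is a polynomial in the $x_i$ and $\De_{ij}$ if $m\le a+1$. This can fail for $m=a+2$, even in cohomology. On a del Pezzo surface, such polynomials are invariant under the full orthogonal group of the primitive cohomology. By \eqref{wall_e} below, the degree~1 stable quotients cycle differs by such a polynomial from $\sum_LL^m$, the sum over all lines. Fix a line $L_0$.

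On a cubic surface, the primitive class $v=3L_0-x$ has $\sum_L(L\cdot v)^5=-720$, so the sum is not invariant under $v\mapsto-v$. On a surface of bidegree $(2,2)$, the ratio $\sum_L(L\cdot v)^4/(v\cdot v)^2$ is $13/5$ for $v=4L_0-x$ and is $2$ for a root $v$. Thus, the bound is sharp for $a=2,3$, and $m=2,3$ are the only cases in which a formula of this kind holds for all $X$.

\section{Admissible transforms}\label{cone_sec}

\subsection{Givental's cone in Chow groups}

Let $V\subset\Pn$ be smooth. We consider series $f=\sum_\mu\mu f_\mu$ with $f_\mu\in A(V)((\hb))$. Here $\mu$ runs over the monomials in $q$ and finitely many parameters, possibly modulo a monomial ideal in the parameters. For such a series $\t=[\t]_+$ with no $\mu=1$ term, let
$$\cJ(\t)=\hb+\t(\hb)+\sum_{d,k}\frac{q^d}{k!}\,\ev_{0*}\bigg(\frac{\prod_{i=1}^k\ev_i^*\t(-\psi_i)}{\hb-\psi_0}\cap\big[\M_{0,k+1}(V,d)\times S\big]^{\vir}\bigg).$$
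Let $\cL_V$ be the set of all the series $\cJ(\t)$. It is preserved by substitutions of series without constant term for the parameters. Each summand above has $d>0$ or $k\ge2$. Therefore:
\begin{equation}\label{tri_e}
\text{if $f\in\cL_V$, then $[f_\mu]_-$ is determined by the $f_{\mu'}$ with $\mu'$ a proper divisor of $\mu$.}
\end{equation}
The same definition and remark apply with the virtual class twisted by a multiplicative class of $R\pi_*(\mathcal N(-\sigma_0))$. Here $\mathcal N$ is a bundle on $V$, pulled back to the universal curve $\pi$, and $\sigma_0$ is the section of the marked point~$0$.

The splitting and pullback properties of virtual classes hold in Chow groups \cite{Be}. Let $\nd\cJ$ be the differential of $\cJ$ at $\t$, and let $v\bullet w$ be the coefficient of $\hb^{-1}$ in $\nd^2\cJ(v,w)$. Since $\psi_0$ is the sum of the divisors that separate $0$ from two other given marked points,
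\begin{equation}\label{TRR_e}
\hb\,\nd^2\cJ(v,w)=\nd\cJ(v\bullet w).
\end{equation}
Let $\cJ\lr{u}$ be the sum in the definition of $\cJ$ with an extra class $u$ inserted. Comparing each $\psi_i$ with its pullback by the forgetful morphism gives
\begin{equation}\label{str_e}
\cJ\lr{\pi_*\ev^*\eta}=\nd\cJ\big([\eta\cJ/\hb]_+\big)-\eta\cJ/\hb\qquad\forall\,\eta\in A(V).
\end{equation}
The cases $\eta=1$ and $\eta=x$ are the string and divisor relations. Both identities hold in the twisted case as well.

\subsection{Two transforms}

Let $b\in\mathbb Z$ and $\xi=bx$. A \textsf{$b$-weight} is an integer-valued function $w$ on monomials with $w(\mu\mu')=w(\mu)+w(\mu')$ and $w(q)=b$. Let $D_w$ multiply $f_\mu$ by $\xi+w(\mu)\hb$. For $k\in\mathbb Z$, let
$$[y]_k=\prod_{r=1}^k(y+r\hb)\ \ \text{if }k\ge0,\qquad[y]_k=\prod_{r=k+1}^0(y+r\hb)^{-1}\ \ \text{if }k<0 .$$
Then $[y]_k[y+k\hb]_{k'}=[y]_{k+k'}$.

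We will use the following observation twice. Suppose that $\cJ^\tau$ is a family of maps as above, polynomial in $\tau$ at each order, and that
\begin{equation}\label{flow_e}
\partial_\tau\cJ^\tau=\mathsf A\cJ^\tau-\nd\cJ^\tau\big([\mathsf A\cJ^\tau]_+\big)
\end{equation}
for a linear operator $\mathsf A$ that raises the order in the parameters. Then $e^{\mathsf A}$ takes the image of $\cJ^0$ into the image of $\cJ^1$. To see this, take $f$ in the former and let $f^\tau=e^{\tau\mathsf A}f$. The difference $g=f^\tau-\cJ^\tau([f^\tau]_+-\hb)$ vanishes at $\tau=0$ and satisfies $\partial_\tau g=\mathsf Ag-\nd\cJ^\tau([\mathsf Ag]_+)$. So $g=0$, by induction on the order.

\begin{lmm}\label{flow_lmm}
Let $w$ be a $b$-weight. Let $\varphi$ be a series without constant term in parameters of weight $0$, with coefficients in $\Lambda[y,\hb]$. Then $\exp(\varphi(D_w,\hb)/\hb)$ preserves $\cL_V$.
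\end{lmm}

\begin{proof}
Let $T$ be the image of $\nd\cJ$; it is a $\Lambda$-module. By \eqref{str_e}, $\cJ=\hb\,\nd\cJ(1+[\t/\hb]_+)$, so $\cJ/\hb\in T$. Differentiating this identity in the direction $\hb v$ and using \eqref{TRR_e} gives $\hb\,\nd\cJ(v)\in T$. Thus, $\hb T\subset T$.

Let $\theta_0$ be the operator $bq\partial_q$ acting only on the explicit factors $q^d$ in $\cJ$. By \eqref{str_e}, $(\xi+\hb\theta_0)\cJ=\hb\,\nd\cJ([\xi\cJ/\hb]_+)$. Differentiating in the direction $v$ gives $(\xi+\hb\theta_0)\nd\cJ(v)\in T$. If $\theta$ is the derivation $\mu\mapsto w(\mu)\mu$, then
$$D_w\,\nd\cJ(v)=(\xi+\hb\theta_0)\nd\cJ(v)+\hb\,\nd^2\cJ(\theta\t,v)+\hb\,\nd\cJ(\theta v)\in T .$$
Hence $\mathsf A=\varphi(D_w,\hb)/\hb$ satisfies $\mathsf A\cJ\in T$. Since $[\nd\cJ(v)]_+=v$, this is \eqref{flow_e} for the constant family.
\end{proof}

\begin{lmm}\label{twist_lmm}
Let $w$ be a $b$-weight and $\chi=\pm\la$. Suppose that $f\in\cL_V$ has coefficients in $A(V)[\la,\hb^{\pm1}]$. Then the Laurent expansion at $\hb=0$ of
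$$\sum_\mu\mu\,\frac{f_\mu}{[\chi+\xi]_{w(\mu)}}$$
lies on the cone twisted by the inverse equivariant Euler class and the bundle $\cO(b)$ with $\C^*$-weight $\chi$.
\end{lmm}

\begin{proof}
We follow \cite{CG,CCIT}. For $k\ge1$, let $\alpha_k(y,\hb)$ be the degree $k$ part of $e^y/(e^{-\hb}-1)$. Write $\alpha_k(\xi,\hb)=-\eta/\hb+\beta(\hb)$, with $\eta=\xi^{k+1}/(k+1)!$ and $\beta$ a polynomial. Grothendieck-Riemann-Roch for the universal curve gives
$$\mathrm{ch}_k\,R\pi_*\big(\cO(b)(-\sigma_0)\big)=\pi_*\big(\eta+\psi\beta(-\psi)\big)+\beta(\psi_0)-\sum_{i\ge1}\beta(-\psi_i)+\sum j_*\frac{\beta(-\psi_+)-\beta(\psi_-)}{\psi_++\psi_-}$$
as operators on Chow groups; see \cite{CG,JPPZ}. Here $\xi$ is pulled back at the point in question. The last sum is over the boundary divisors $j$, with $\psi_+$ on the side of the marked point $0$.

We insert this class into $\cJ$. The term $\pi_*\eta$ is given by \eqref{str_e}. The term $\beta(\psi_0)$ contributes $[\beta\cJ]_-$. The other three terms contribute $-\nd\cJ$ applied to $\hb\beta$, to $\beta\t$, and to $[\beta[\cJ]_-]_+$, in each case without the nonnegative part. Altogether,
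$$\cJ\lr{\mathrm{ch}_k}=\alpha_k\cJ-\nd\cJ\big([\alpha_k\cJ]_+\big).$$
The same computation applies when a multiplicative twist is present.

Let $\epsilon$ be a new parameter of weight $0$, and let
$$c(y)=\frac1{1+\epsilon y}=\exp\sum_{k\ge1}c_k\frac{y^k}{k!},\qquad G(y)=\exp\sum_{k\ge1}c_k\alpha_k(y,\hb).$$
By \eqref{flow_e} for the twists by $c^\tau$, multiplication by $G(\xi)$ takes $\cL_V$ into the $c$-twisted cone. By Lemma~\ref{flow_lmm}, $G(D_w)^{-1}$ preserves $\cL_V$. Since $G(y-\hb)=c(y)G(y)$, the composite multiplies $f_\mu$ by $\epsilon^{-w(\mu)}/[\epsilon^{-1}+\xi]_{w(\mu)}$. Each coefficient of $\mu\hb^r$ in the result is a polynomial in $\epsilon$, so we may set $\epsilon=1/\chi$. Finally, we rescale each $\mu$ by $\chi^{-w(\mu)}$. This turns $c$ into the inverse Euler class, because $R\pi_*(\cO(b)(-\sigma_0))$ has rank $bd$.
\end{proof}

\section{Recursivity and polynomiality for a divisor}\label{rec_sec}

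In this section only, $Y\subset\Pn$ is any smooth variety and $\iota\colon X\to Y$ is a smooth divisor in $|\cO_Y(b)|$. Let $\xi=bx$. We work with parameters $s_1,s_2,\ldots$ modulo all monomials in them of degree greater than $a$, where $a\le b$. If $\mu$ has degree $d$ in $q$ and degree $e$ in the $s_i$, let $\ka=\ka(\mu)=bd-e$. Thus, $\ka\ge0$ whenever $d>0$.

\begin{prp}\label{div_prp}
Let $f^X$ and $f^Y$ be series with coefficients in $A(X)[\hb^{\pm1}]$ and $A(Y)[\hb^{\pm1}]$ such that
\begin{equation}\label{match_e}
f^X_\mu=[\xi]_\ka\,\iota^*f^Y_\mu\ \ \text{if }\ka\ge0,\qquad f^Y_\mu=\prod_{r=\ka+1}^{-1}(\xi+r\hb)\;\iota_*f^X_\mu\ \ \text{if }\ka<0 .
\end{equation}
If $f^Y\in\cL_Y$ and $f^X\in\cL_X$ modulo $q$, then $f^X\in\cL_X$.
\end{prp}

\subsection{Fixed locus data}

Let $M$ be the blowup of $Y\times\C$ along $X\times0$, with exceptional divisor $E$. Let $\C^*$ act on $\C$ with weight $\la$, and let $\om=\la-\xi$. The fixed locus has two parts:
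\begin{itemize}
\item the proper transform $Y_0\cong Y$ of $Y\times0$, with normal weight $\om$;
\item a section $X_0\cong X$ of the $\P^1$-bundle $E\to X$, with normal weights $\la$ and $-\om$.
\end{itemize}
A pair $(v_X,v_Y)\in A(X)[\la]\oplus A(Y)[\la]$ is the restriction of an equivariant class on $M\times S$ if and only if
\begin{equation}\label{cong_e}
v_X\equiv\iota^*v_Y\pmod\om .
\end{equation}
Necessity follows by restricting to $E$. For sufficiency, use pullbacks from $Y$ and pushforwards from the proper transform of $X\times\C$.

We record a curve class of degree $d$ over $Y$ by a monomial $q^du^k$. Curves in $Y_0$ have $k=0$, curves in $X_0$ have $k=bd$, and a fiber of $E$ has $k=1$. The evaluation maps for $M$ are proper. Hence, for every equivariant input $\t$ with coefficients polynomial in $\hb$, the series $H=\cJ_M(\t)$ is defined without inverting $\la$. Let $H_X$ and $H_Y$ be its restrictions to $X_0$ and $Y_0$, and let
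$$C_k=\frac{(-1)^k\prod_{r=1}^{k-1}(\xi+r\om/k)}{k\,(k!)^2\,(\om/k)^{2k}}.$$

\begin{lmm}\label{rec_lmm}
The pair $(H_X,H_Y)$ has the following properties.
\begin{enumerate}
\item[(R)] The coefficients are rational in $\hb$. Away from $0$ and $\infty$, the poles of $H_X$ are at $\hb=\la/k$ and those of $H_Y$ are at $\hb=-\la/k$, with $k\ge1$. The respective principal parts are
$$\frac{-\la\om\,C_k\,u^k}{\hb-\om/k}\,\iota^*H_Y\big|_{\hb=\om/k}\qquad\text{and}\qquad\frac{\om\,C_k\,u^k}{\hb+\om/k}\,\iota_*H_X\big|_{\hb=-\om/k}\,.$$
\item[(P)] The coefficients of the expansions at $\hb=\infty$ are polynomial in $\la$ and satisfy \eqref{cong_e}.
\item[(T)] The expansions at $\hb=0$ lie on the cones of $X_0$ and $Y_0$ twisted by the inverse Euler class and the normal bundles.
\end{enumerate}
\end{lmm}

\begin{proof}
Property (P) was explained above. For the others we apply virtual localization, which is an identity in equivariant Chow groups \cite{GP}.

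A fixed stable map consists of vertex parts, mapped to $X_0$ or $Y_0$, and of $k$-fold covers of fibers of $E$. Two covers that meet have tangent weights of the same sign at the common node, so smoothing this node is a moving direction. The $k$-fold covers with both ends marked form a $\mathbb Z_k$-gerbe over $X$. Their moving deformations have weights $\pm r\om/k$ with $1\le r\le k$. Their obstructions come from $\cO(E)$ and have weights $\xi+r\om/k$ with $0<r<k$. So each such cover contributes $C_k$.

Suppose that the marked point $0$ is the $X_0$-end of a $k$-fold cover. Then $\psi_0=\om/k$, and restricting to $X_0$ gives the factor $-\la\om$. The other end is unmarked, marked, or a node. These three cases contribute the three summands of $\cJ_M$, restricted to $Y_0\cap E$ and evaluated at $\hb=\om/k$. This gives the first expression in (R). The second is obtained in the same way, with $\om\iota_*$ in place of $-\la\om$.

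In all other fixed loci, the point $0$ lies on a stable vertex part. Then $\psi_0$ is nilpotent and the contribution is a polynomial in $\hb^{-1}$. This proves (R). The vertex contributes the inverse Euler class of $R\pi_*(\mathcal N(-\sigma_0))$, where $\mathcal N$ is the normal bundle. Summing over the branches attached to it adds the expressions in (R) to the input $\t$. This proves (T).
\end{proof}

\subsection{Proof of Proposition~\ref{div_prp}}

For a monomial $\mu$ and $i\in\mathbb Z$, let $j=i+\ka$. We define series $F_X$ and $F_Y$ by taking their coefficients of $\mu u^{bd+i}=\mu u^{e+j}$ to be
\begin{equation}\label{F_e}
\frac{[\xi+\ka\hb]_i}{i!\,\hb^i\,[-\om]_j}\,f^X_\mu\qquad\text{and}\qquad\frac{[\la]_j}{j!\,\hb^j\,[\om]_i}\,f^Y_\mu .
\end{equation}
The first is taken to be zero if $i<0$, and the second if $j<0$. Since $\iota^*\iota_*$ and $\iota_*\iota^*$ are multiplication by $\xi$, \eqref{match_e} implies that
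\begin{alignat}{2}
\label{m1_e}[\xi+\ka\hb]_i\,f^X_\mu&=[\xi]_j\,\iota^*f^Y_\mu&\qquad&\text{if }i,j\ge0,\\
\label{m2_e}[\xi-k\hb]_j\,f^Y_\mu&=[\xi-k\hb]_{k-1}[\xi+\ka\hb]_{i-k}\,\iota_*f^X_\mu&&\text{if }i\ge k\ge1,\ j\ge0 .
\end{alignat}

\emph{The pair $(F_X,F_Y)$ satisfies (R).} The first coefficient in \eqref{F_e} has a pole at $\hb=\la/k$ only if $i\ge0$ and $j\ge k$. We substitute $\om=k\hb$ and $\la=\xi+k\hb$. The coefficient of $1/(\hb-\om/k)$ becomes the left-hand side of \eqref{m1_e} times
$$\frac{(-1)^{k-1}}{k!\,i!\,(j-k)!\,\hb^{i+j-1}}\,.$$
The coefficient prescribed by (R) uses the term $(i-k,j-k)$ of $F_Y$. It equals the right-hand side of \eqref{m1_e} times the same factor. It vanishes if $j<k$. It also vanishes if $i<0$, because $1/[\om]_{i-k}$ then contains the factor $\om-k\hb$.

Similarly, at $\om=-k\hb$ the actual and prescribed coefficients for $F_Y$ vanish unless $j\ge0$ and $i\ge k$. In that case they are the two sides of \eqref{m2_e} times $(-1)^{k-1}/(k!\,j!\,(i-k)!\,\hb^{i+j-1})$.

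\emph{The pair satisfies (P).} The expansions of \eqref{F_e} at $\hb=\infty$ are polynomial in $\la$. At $\om=0$, both vanish unless $i,j\ge0$. In that case \eqref{cong_e} follows from \eqref{m1_e}.

\emph{The series $F_Y$ satisfies (T).} Multiply $f^Y$ by
$$\sum_{j\ge0}u^j\frac{[\la]_j}{j!\,\hb^j}=(1-u)^{-\la/\hb-1}.$$
By Lemma~\ref{flow_lmm}, the result is in $\cL_Y$. Apply Lemma~\ref{twist_lmm} for the bundle $\cO(-b)$, with $\chi=\la$ and $w(s_r)=w(u)=1$. Then replace each $s_r$ by $s_ru$. This gives $F_Y$.

\emph{The map $f^X\mapsto F_X$ takes elements of $\cL_X$ to series that satisfy (T).} First apply $(1-u)^{-D_\ka/\hb-1}$, with $\ka(u)=0$. Then apply Lemma~\ref{twist_lmm} for $\cO(b)$, with $\chi=-\la$, $w(s_r)=-1$, and $w(u)=1$. Finally, replace $q$ by $qu^b$. The trivial summand of the normal bundle of $X_0$ does not contribute, since $R\pi_*\cO(-\sigma_0)=0$.

Now let $g\in\cL_X$ satisfy $[g]_+=[f^X]_+$, and suppose that $g\ne f^X$. Choose $\mu$ minimal under divisibility such that $\varepsilon\equiv g_\mu-f^X_\mu\ne0$. Then $\varepsilon\in\hb^{-1}A(X)[\hb^{-1}]$. By assumption $\mu$ has $d>0$, and so $\ka\ge0$. Let $G_X$ be obtained from $g$ by \eqref{F_e}; it satisfies (T). It agrees with $F_X$ at every proper divisor of $\hat\mu=\mu u^{bd}$, and the coefficient of $\hat\mu$ in $G_X-F_X$ is $\varepsilon/[-\om]_\ka$.

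By (P), we can choose $\t$ so that $(H_X,H_Y)$ and $(F_X,F_Y)$ have the same polynomial part at $\hb=\infty$. We claim that they agree at every proper divisor of $\hat\mu$. Suppose that they agree at all proper divisors of such a monomial. The difference of the coefficients then has no nonzero finite poles by (R). It has no pole at $0$ by (T) for $H$, $G_X$, and $F_Y$, together with \eqref{tri_e}. It vanishes at $\infty$, and so it is zero.

At $\hat\mu$ itself, the same argument shows that $H_Y-F_Y$ vanishes and that $H_X-F_X$ is the principal part of $\varepsilon/[-\om]_\ka$ at $\hb=0$. Let $v\ne0$ be the coefficient of the lowest power of $\hb$ in $\varepsilon$. By (P),
$$(-\om)^{-\ka}v\in\om A(X)[\la].$$
This is impossible, because $\ka\ge0$, $v\in A(X)$, and $\om$ is monic in $\la$. Thus, $g=f^X$.\qed

\section{Proofs of the mirror formulas}\label{pf_sec}

We use the wall-crossing theorem for complete intersections \cite{CKw,CJR}, which holds for all $\a$. Let $\t_0=[\hb I]_+-\hb$. For $m\ge2$, it states that
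\begin{equation}\label{wall_e}
\sum_dq^d\big[\overline Q_{0,m}(X,d)\big]^{\vir}=\sum_{d,k}\frac{q^d}{k!}\,\mathsf b_*\Big(\prod_{i=m+1}^{m+k}\ev_i^*\t_0(-\psi_i)\cap\big[\M_{0,m+k}(X,d)\big]^{\vir}\Big)
\end{equation}
in the Chow groups of the spaces $\overline Q_{0,m}(X,d)$. The morphisms $\mathsf b$ convert the last $k$ points and the rational tails into base points. They preserve $\ev_i$ and $\psi_i$ for $i\le m$. Hence $Z_m$ is the coefficient of $t_2\cdots t_m$ in $\cJ(\t_0+\t)$, where $\t$ is the right-hand side of \eqref{input_e}.

\subsection{Proof of Theorem~\ref{mpt_thm}}

It suffices to show that $\cY(\ga)\in\cL_X$ for $\ga=\sum_rs_r\ga_r$, with $\ga_r\in A(X)[\hb]$, modulo monomials of degree greater than $a$ in the $s_r$. Indeed, $(t_2,\ldots,t_m)^{a+1}=0$. So, to each order in $q$ and the $\hb_i^{-1}$, the solution of \eqref{input_e} is obtained from such a $\ga$ by substitution, and then $\cY(\ga)=\cJ(\t_0+\t)$.

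Order the degrees so that $a_1\ge\ldots\ge a_l$. By Bertini's theorem, the equations of $X$ can be chosen so that the first $k$ of them define a smooth variety $Y_k$ for every $k$. Thus, $Y_0=\Pn$ and $Y_l=X$. Let $\iota_k\colon X\to Y_k$ be the inclusion, and define
\begin{align*}
f^{(k)}=\hb&+\sum_{e=1}^a\frac{\hb^{1-e}}{e!}\prod_{j>k}\prod_{r=1}^{e-1}(a_jx-r\hb)\;\iota_{k*}(\ga^e)\\
&+\hb\sum_{d\ge1}\sum_{e=0}^aq^dE_e(x+d\hb,\hb)\frac{\prod_{j\le k}[a_jx]_{a_jd-e}}{[x]_d^n}\,.
\end{align*}
Then $f^{(l)}=\cY(\ga)$. The pair $(f^{(k)},f^{(k-1)})$ satisfies \eqref{match_e} with $b=a_k$.

The self-intersection formula gives $\iota_{k*}v\cdot\iota_{k*}v'=\iota_{k*}(vv'\prod_{j>k}a_jx)$. Together with \eqref{phi_e}, it shows that
\begin{equation}\label{deg0_e}
f^{(k)}\big|_{q=0}=\hb\exp\Big(\frac1\hb\sum_{e\ge1}\phi_e(a_{k+1}x,\ldots,a_lx;\hb)\,\iota_{k*}(\ga^e)\Big).
\end{equation}
Modulo $q$, the cone of $Y_k$ is the cone of a point with $S$ replaced by $Y_k\times S$. So $f^{(k)}\in\cL_{Y_k}$ modulo $q$, by \eqref{deg0_e} and Lemma~\ref{flow_lmm}.

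For $k=0$, \eqref{deg0_e} also shows that
$$f^{(0)}=e^{p(D,\hb)/\hb}\Big(\hb\sum_{d\ge0}\frac{q^d}{[x]_d^n}\Big).$$
The series in parentheses is $\cJ(0)$ for $\Pn$ \cite{Gi96}, since the Chow ring of $\Pn$ equals its cohomology. So $f^{(0)}\in\cL_{\Pn}$ by Lemma~\ref{flow_lmm}. Applying Proposition~\ref{div_prp} $l$ times gives $f^{(l)}\in\cL_X$.\qed

\subsection{Proof of Theorem~\ref{main_thm}}

The projector $\De^\circ$ splits $A(X)$ as $\Lambda[x]/(x^{N+1})\oplus A^\circ$, and $\{v\}=0$ for $v\in A^\circ$. If $P$ has degree at most $N$ and $v\in A^\circ[\hb]$, the linear part of \eqref{Y_e} takes $P(x,\hb)+v$ to $P(D,\hb)I+v$. Its image is the image $T$ of $\nd\cJ$ at $\t_0$. In particular, at $\t_0$,
\begin{equation}\label{S_e}
\nd\cJ(x^s)=Z^{(s)},\qquad\nd\cJ(v)=v\quad\forall\,v\in A^\circ.
\end{equation}

Let $(f,g)=\int_Xf(\hb)g(-\hb)$. For $P,P'\in\Q[y,\hb][[q]]$,
\begin{equation}\label{pair_e}
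\big(P(D,\hb)I,P'(D,\hb)I\big)=\sum_{d\ge0}q^d\sum_{d'=0}^d\operatorname*{Res}_{y=d'\hb}\frac{P(y,\hb)P'(y-d\hb,-\hb)\prod_k\prod_{r=0}^{a_kd}(a_ky-r\hb)}{\prod_{r=0}^d(y-r\hb)^n}\,,
\end{equation}
as one sees by substituting $y=x+d'\hb$. The inner sum is minus the residue at $y=\infty$, and so it is a polynomial in $\hb$. It follows that $(Z^{(s)},Z^{(s')})=\lr\a\delta_{s+s',N}$.

Equivalently, the right-hand side of \eqref{Z2_e} equals $\De$ at $\hb_2=-\hb_1$. Its quotient by $\hb_1+\hb_2$ is therefore $\De/(\hb_1+\hb_2)$ plus negative powers of $\hb_1$. This quotient lies in $T$, so it is $\nd\cJ(\De/(\hb_1+\hb_2))=Z_2$. This proves \eqref{Z2_e}.

Let $C\in\CH^*(X^3)[[q]]$ be the coefficient of $(\hb_1\hb_2\hb_3)^{-1}$ in $Z_3$. It is symmetric, and as a correspondence it gives the product $\bullet$ on $A(X)$ at $\t_0$. By \eqref{TRR_e} at each of the three points, $\hb_1\hb_2\hb_3Z_3$ is obtained from $C$ by applying \eqref{S_e} to each factor. It remains to find $C$.

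Let $f(s_1,s_2)\in\cL_X$ satisfy $f=\hb I$ and $\partial_if=\nd\cJ(v_i)$ at the origin. By \eqref{TRR_e},
\begin{equation}\label{prod_e}
\hb\,\partial_1\partial_2f\in\nd\cJ(v_1\bullet v_2)+\hb T
\end{equation}
there. First take $f=\cY(s_1\ga_1+s_2\ga_2)$, where each $\ga_i$ is either in $A^\circ$ or equal to some $P_s(x,\hb)$. This is allowed because $a\ge2$. The terms of \eqref{Y_e} with $d>0$ have no component in $A^\circ$. So for $v,v'\in A^\circ$, the $A^\circ$-components of
$$v\bullet v',\qquad x^s\bullet v,\qquad x^s\bullet x^{s'}$$
are $\De^\circ_*(vv')$, $P_s(x,0)v$, and $0$, respectively. By the symmetry of $C$, this determines all of its components with a primitive factor. They give the first line of \eqref{Z3_e}.

Next take $f=\hb\exp((s_1D^{r_1}+s_2D^{r_2})/\hb)I$, which is in $\cL_X$ by Lemma~\ref{flow_lmm}. By \eqref{prod_e} and bilinearity, $\nd\cJ(x^s\bullet x^{s'})$ equals $(P_sP_{s'})(D,\hb)I$ modulo $\hb T$. We pair this with $Z^{(s'')}$ and set $\hb=0$ in \eqref{pair_e}. This gives
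$$\int_X(x^s\bullet x^{s'})\,x^{s''}=\lr\a\sum_{d\ge0}(\a^{\a}q)^d\operatorname*{Res}_{y=0}\frac{P_s(y,0)P_{s'}(y,0)P_{s''}(y,0)}{y^{N+1+\nu d}}\,,$$
which yields the second line of \eqref{Z3_e}.\qed

\subsection{Proof of \eqref{CY_e}}

If $\nu=0$, then $\t_0=(I_0-1)\hb+I_0Jx$. By \eqref{wall_e} and the dilaton and divisor relations, the Gromov-Witten analogue of $Z_m$, as a series in $Q$, is
$$I_0(q)^{m-2}\,e^{-J(q)\sum_ix_i/\hb_i}\,Z_m .$$
By Theorem~\ref{main_thm}, $Z_2^\circ=\De^\circ/(\hb_1+\hb_2)$ and $Z_3^\circ=\delta^\circ/(\hb_1\hb_2\hb_3)$. We remove the degree $0$ term when $m=2$ and take the coefficient of $(\hb_1\cdots\hb_m)^{-1}$. Since $x_1\De^\circ=x_2\De^\circ$, this gives \eqref{CY_e}.\qed

\section{Non-vanishing of $x_1\De^\circ$}\label{nonv_sec}

We now assume that $\nu=0$, $N\ge3$, $a_1\le\ldots\le a_l$, and $a_l\ge3$. Let $\mathsf S_c$ be the space of forms of degree $c$. Let $f_1,\ldots,f_l$ be the equations of $X$, let $Y_k$ be defined by the first $k$ of them, and let $Y=Y_{l-1}$. On $X^2$, the cycle $x_1\De^\circ$ equals
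\begin{equation}\label{Om_e}
\Omega=x_1\De-\frac1{\lr\a}\sum_{s=0}^{N+1}x_1^sx_2^{N+1-s}.
\end{equation}
If $Y$ is smooth, the excess intersection formula shows that $a_l\Omega$ is the restriction of the primitive projector of $Y$. This projector is zero if $Y$ is a projective space or an odd-dimensional quadric. These are the two exceptions in Theorem~\ref{CY_thm}. In all other cases, $Y$ has nonzero primitive cohomology, and we assume this from now on.

If $\Omega$ vanished on every $X$, then in the universal family it would be supported over a divisor. We show that it cannot be, even in homology.

\subsection{Hodge classes over divisors}

\begin{lmm}\label{hodge_lmm}
Let $\mathcal D$ be a germ of a smooth divisor in $\mathsf T=\bigoplus_k\mathsf S_{a_k}$ at a point where all the $Y_k$ are smooth. Every endomorphism of the variation of Hodge structure $H^N_{\mathrm{prim}}(X)$ over $\mathcal D$ is a scalar.
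\end{lmm}

\begin{proof}
Let $R$ be the quotient of $\mathsf S[p_1,\ldots,p_l]$ by the $f_k$ and the $\sum_kp_k\partial_if_k$. Let $R_r\subset R$ be spanned by the $r$-fold products of elements of $\mathsf T=\bigoplus_kp_k\mathsf S_{a_k}$. Since $\nu=0$, $R_r\cong H^{N-r,r}_{\mathrm{prim}}(X)$, and the Kodaira-Spencer action of $\mathsf T$ is multiplication up to nonzero constants \cite{Ko}. Let $\mathsf T'\subset\mathsf T$ be the tangent hyperplane of $\mathcal D$. We first show that $\mathsf T'\cdot\mathsf T'=R_2$.

Let $\beta$ be a functional on $R_2$ that kills $\mathsf T'\cdot\mathsf T'$. The kernel $K$ of the associated bilinear form on $\mathsf T$ has codimension at most $2$. We show by descending induction on $k$ that $\beta$ kills all multiples of $p_k$. Assume this for $p_{k+1},\ldots,p_l$.

The space $K_k=\{g\in\mathsf S_{a_k}:p_kg\in K\}$ has codimension at most $2\le a_k$. By the theorems of Macaulay and Gotzmann \cite{Gr}, the Hilbert function of $\mathsf S/(K_k)$ is non-increasing from degree $a_k$ on. Moreover, once two consecutive values agree, it is constant and $(K_k)$ is saturated from there on. So in degrees at least $a_k+2$, $(K_k)$ is the ideal of a subscheme $\Sigma$ of length at most $2$. Since $K_k$ contains the degree $a_k$ part of $(f_1,\ldots,f_k)$, we have $\Sigma\subset Y_k$.

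The functional $\beta(p_k\,\cdot)$ therefore factors through $\bigoplus_{j\le k}p_jH^0(\cO_\Sigma(a_j+a_k))$. It kills $g\sum_{j\le k}p_j\partial_if_j$ for all $i$ and all $g\in\mathsf S_{a_k+1}$. These elements span this space, because $Y_k$ is smooth. This completes the induction, and so $\beta=0$.

It follows that $R_r=\mathsf T'^{\,r}$ for all $r\ge2$. An endomorphism $\varphi$ commutes with $\mathsf T'$ and acts on the line $R_0$ by a scalar $c$. So it acts by $c$ on $R_r$ for all $r\ne1$. The same argument for the adjoint of $\varphi$ shows that $\varphi$ acts by one scalar on all $R_r$ with $r\ne N-1$. Since $N\ge3$, $\varphi=c$.
\end{proof}

\subsection{Singular fibers}

Fix a smooth $Y$. Let $B=\mathsf S_{a_l}$ and $b=\dim B$. Let $\rho\colon\cX\to B$ be the universal zero locus in $Y$, with fibers $X_t$. The space $\cX$ is a vector bundle over $Y$. The classes $x^i$ and the traces $\rho_*(x^{N-i}\,\cdot)$ give a splitting
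\begin{equation}\label{split_e}
R\rho_*\Q=\bigoplus_{i=0}^N\Q[-2i]\ \oplus\ \cV .
\end{equation}
The stalk cohomology of $\cV$ at $t$ is $H^*(X_t)$ modulo $1,x,\ldots,x^N$.

For $z\in Y$, let $B_z\subset B$ be the subspace of forms whose restriction to $Y$ vanishes to order at least $2$ at $z$. It has codimension $N+2$. Since $a_l\ge3$, it defines a very ample linear system on the blowup $\wt Y$ of $Y$ at $z$. We denote its members by $\wt X_t$. For a smooth member, the vanishing cohomology is absolutely irreducible under the monodromy, and it is spanned by the vanishing cycles, which are conjugate up to sign \cite{De}. It is nonzero, because it contains a holomorphic $N$-form. So all vanishing cycles are nonzero.

\begin{lmm}\label{strata_lmm}
For $j\ge1$, the set of $t\in B$ with $\mathcal H^{N+j}(\cV)_t\ne0$ has codimension at least $j+2$.
\end{lmm}

\begin{proof}
Outside a subset $B_z'\subset B_z$ of codimension at least $2$, one of the following holds:
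\begin{enumerate}
\item[(i)] $z$ is a node of $X_t$, and $\wt X_t$ is smooth or has a single node;
\item[(ii)] $z$ is an $A_2$-singularity and the only singular point of $X_t$.
\end{enumerate}
This follows from the theory of Lefschetz pencils on $\wt Y$, from Bertini's theorem, and from the fact that the $3$-jet at $z$ can be prescribed.

In both cases, $H^k(X_t)\cong H^k(\P^N)$ for $k>N$. In case (ii), $X_t$ is a rational homology manifold, so this follows from the Lefschetz theorem and Poincar\'e duality. In case (i), the vanishing cycle is nonzero, so $\wt X_t$ has the cohomology of a smooth member in degrees $k>N$. Let $\mathsf Q\subset\wt X_t$ be the exceptional quadric. The restriction $H^k(\wt X_t)\to H^k(\mathsf Q)$ is onto for $k\ge N$. Hence, for $N<k\le2N$,
$$\dim H^k(X_t)=\dim H^{2N-k}(\wt Y)-\dim H^k(\mathsf Q)=\dim H^k(\P^N).$$

Now suppose that $\mathcal H^{N+j}(\cV)_t\ne0$. Then $t\in B_z'$ whenever $t\in B_z$. The pairs $(t,z)$ of this kind form a set of dimension at most $(N+1)+(b-N-4)=b-3$. By Kato's theorem \cite[Chapter~5]{Di}, an $N$-dimensional complete intersection with singular locus of dimension $s$ has the cohomology of $\P^N$ in degrees at least $N+s+2$. So for each such $t$, the set of $z$ with $t\in B_z$ has dimension at least $j-1$. This also holds if $X_t=Y$, since then $j\le N+2$. The claim follows.
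\end{proof}

\subsection{Completion of the proof of Theorem~\ref{CY_thm}}

The parameters for which $\Omega=0$ form a countable union of closed subsets of the space of smooth complete intersections. Suppose that this is the whole space. We work over the open subset of $\mathsf T$ on which $Y_1,\ldots,Y_{l-1}$ are smooth. By the Bloch-Srinivas spreading principle \cite[Chapter~3]{Vb}, the cycle \eqref{Om_e} on the fiber square of the universal family is rationally equivalent to a cycle supported over a divisor $\mathcal D$.

We fix a general $Y$ and restrict to $W=\cX\times_B\cX$. There, $\Omega$ is rationally equivalent to a cycle $\mathsf Z$ of dimension $b+N-1$, supported over a hypersurface $\mathsf D=\bigcup_j\mathsf D_j\subset B$. A general point of each component $\mathsf D_j$ is a general point of a component of $\mathcal D$.

Let $k=2(b+N-1)$. For a locally closed $U\subset B$, let $\mathsf H(U)=H^k_c(U,\cV\otimes\cV)^\vee$. By \eqref{split_e}, this is a direct summand of the Borel-Moore homology $H_k(W|_U)$, compatibly with closed inclusions and open restrictions.

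By Lemma~\ref{strata_lmm}, on a stratum of codimension $c\ge2$ the compactly supported cohomology of $\cV\otimes\cV$ vanishes above degree
$$2(b-c)+2(N+c-2)=k-2 .$$
So $\mathsf H(\mathsf D)$ injects into $\mathsf H(\mathsf D^*)$ for a small dense smooth open subset $\mathsf D^*\subset\mathsf D$. The latter is the space of monodromy-invariant bilinear forms on $\mathcal H^N(\cV)|_{\mathsf D^*}$. The image of $\mathsf Z$ is the form given by integration over the $N$-cycle $\mathsf Z_t\subset X_t\times X_t$.

We claim that on each $\mathsf D_j$ this form is a multiple $c_j$ of the cup product. If the general $X_t$ over $\mathsf D_j$ is smooth, this is Lemma~\ref{hodge_lmm}. Otherwise $\mathsf D_j=\bigcup_zB_z$. We then lift $\mathsf Z_t$ to $\wt X_t\times\wt X_t$, so the form factors through the image of $\mathcal H^N(\cV)_t$ in $H^N(\wt X_t)$. This image is orthogonal to the restriction of $H^N(\wt Y)$, so it is a subrepresentation of the vanishing cohomology. The claim follows from Schur's lemma.

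The cup product is the form attached to $\De|_{\mathsf D_j}$. So $\mathsf Z-\sum_jc_j\De|_{\mathsf D_j}$ has zero component in $\mathsf H(\mathsf D)$. Each $\De|_{\mathsf D_j}$ is a principal divisor on $\De\cong\cX$. Therefore, $\Omega$ has zero component in $\mathsf H(B)$.

The other components of $\Omega$ in $H_k(W)$ are determined by the classes $\mathrm{pr}_{2*}(x_1^i\Omega)$ and $\mathrm{pr}_{1*}(x_2^i\Omega)$ on $\cX$, for $0\le i\le N$. These vanish by \eqref{Om_e}, because $\rho_*x^r=\lr\a\delta_{r,N}$ in $H^*(B)=\Q$. Thus, $\Omega=0$ in $H_k(W)$.

On the other hand, $W-\De$ is a vector bundle over $Y^2-\De_Y$. On it, $-\lr\a\Omega$ is the pullback of $\sum_sx_1^sx_2^{N+1-s}$. The kernel of
$$H^{2N+2}(Y^2)\longrightarrow H^{2N+2}(Y^2-\De_Y)$$
is spanned by $\De_Y$. Since $Y$ has primitive cohomology, $\sum_sx_1^sx_2^{N+1-s}$ is not a multiple of $\De_Y$. So $\Omega\ne0$ in $H_k(W)$, which is a contradiction.\qed

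\end{document}
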